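\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Rec}{Rec}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}^1}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}

\title[Refined topological recursion for $b$-Hurwitz numbers]{A refined topological recursion for weighted double $b$-Hurwitz numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Bouchard--Mari\~no theorem to the $b$-Hurwitz numbers of Chapuy and Do\l\k{e}ga, which count coverings by orientable and non-orientable surfaces. We introduce a refined topological recursion on the curves $X=z/G(Q(z))$, $y=Q(z)$, whose degree is arbitrary and may be infinite. We prove that it computes the $G$-weighted double $b$-Hurwitz numbers for every polynomial $Q$ and every weight $G$ which is a rational function times an exponential, with no genericity assumption. Such a result was known for $b=0$, and for some curves of degree two.
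\end{abstract}

\maketitle

\section{Summary}

The conjecture of Bouchard and Mari\~no \cite{BM}, proved in \cite{BEMS,EMS}, states that simple Hurwitz numbers are computed by the topological recursion of \cite{EO} on the Lambert curve. It has since been extended to weighted double Hurwitz numbers, for polynomial weights in \cite{ACEH}, and for a class which contains rational functions times exponentials in \cite{BDKS1,ABDKS}. These extensions use KP integrability.

Chapuy and Do\l\k{e}ga \cite{CD} deformed Hurwitz theory by replacing Schur polynomials with Jack polynomials of parameter $1+b$. The parameter $b$ weights the non-orientability of a covering, and the genus $g$ takes values in $\frac12\mathbb{Z}_{\geq0}$. KP integrability is not available for general $b$. A matching \emph{refined} topological recursion, proposed in \cite{CE}, was constructed for spectral curves of degree two in \cite{KO,Os}. Chidambaram, Do\l\k{e}ga and Osuga \cite{CDO2} proved that it computes single $b$-Hurwitz numbers for four families of rational weights. They left higher degree open, because no refined recursion had been defined there (see also \cite{FO}). In particular, simple $b$-Hurwitz numbers, whose curve has infinite degree, were not covered.

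In this paper we define the missing recursion and prove that it computes these numbers. Our data are
$$
b>-1,\qquad G(y)=e^{uy}G_0(y),\qquad Q(z)=q_1z+\dots+q_dz^d ,
$$
where $u\in\C$, $G_0$ is rational with $G_0(0)=1$, and $q_d\neq0$. We put $s=\sqrt{1+b}$ and $\kappa=s-1/s$. The spectral curve is
\begin{equation}\label{curve}
X(z)=e^{x(z)}=\frac{z}{G(Q(z))},\qquad y(z)=Q(z),\qquad z\in\C .
\end{equation}
Let $S\subset\C^*$ be the finite set of zeros and poles of the rational function
$$
zx'(z)=1-zQ'(z)\,G'(y)/G(y).
$$
The generating forms $\omega_{g,n}=W_{g,n}\,\dd x(z_1)\cdots\dd x(z_n)$ of the $G$-weighted double $b$-Hurwitz numbers are defined in \eqref{omega} as formal series at the origin.

\begin{theorem}
For all $b$, $G$ and $Q$ as above, the forms $\omega_{g,n}$ extend meromorphically to $\C^n$. We have
\begin{equation}\label{unstable}
\omega_{0,1}=y\,\dd x,\qquad
\omega_{0,2}=\frac{\dd z_1\dd z_2}{(z_1-z_2)^2},\qquad
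\omega_{\frac12,1}=\frac\kappa2\,\dd\ln\frac{X}{z^2x'} .
\end{equation}
For $2g-2+n>0$, the form $\omega_{g,n}$ has poles only where $z_i\in S$, or where $X(z_i)=X(z_j)$ with $z_i\neq z_j$. It is computed from \eqref{unstable} by the refined topological recursion \eqref{RTR}.
\end{theorem}

Let us spell out the case of simple $b$-Hurwitz numbers, where $X=ze^{-z}$ and $y=z$. Write $I=\{z_1,\dots,z_n\}$. For a local deck transformation $z\mapsto\bar z$ of $X$, define recursively
\begin{align*}
\Rec_{g,n+1}(z;I)&=E_{g-1,n+2}(z;z,I)+\kappa\,\partial_xE_{g-\frac12,n+1}(z;I)\\
&\qquad+\sideset{}{'}\sum_{h,\,J\subseteq I}W_{h,|J|+1}(z,J)\,E_{g-h,n-|J|+1}(z;I\setminus J),\\
\Delta_{g,n+1}(z;I)&=\frac{\Rec_{g,n+1}(z;I)-\Rec_{g,n+1}(\bar z;I)}{y(z)-y(\bar z)},\\
E_{g,n+1}(z;I)&=W_{g,n+1}(\bar z,I)-\Delta_{g,n+1}(z;I).
\end{align*}
Here and below, terms of negative genus are zero, and $\sum'$ omits $(h,J)=(0,\emptyset)$ and $(g,I)$. The theorem says that
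\begin{align*}
W_{g,n+1}(z_0,I)\,x'(z_0)&=\Res_{z\to1}\frac{\Rec_{g,n+1}(z;I)\,\dd x(z)}{(z_0-z)(y(z)-y(\bar z))}\\
&\qquad+\sum_{j=1}^n\sum_{\substack{X(p)=X(z_j)\\ p\neq z_j}}\Res_{z\to p}\frac{\Delta_{g,n+1}(z;I)\,\dd x(z)}{z_0-z},
\end{align*}
where $z\mapsto\bar z$ is the involution at $1$ in the first term, and sends $p$ to $z_j$ in the second. At $b=0$ the function $\Delta$ vanishes, and this is the Bouchard--Mari\~no recursion.

As in \cite{BEO,BDKS1}, the proof consists of local loop equations and a control of all other possible poles. Our main tool is an operator $T$ which intertwines the model of weight $G$ with the model of weight $1$. It plays a role similar to that of symplectic duality at $b=0$ \cite{BDKS2}, and it reduces the loop equations to a division of holomorphic functions.

\subsection*{Organization of the paper}
Section~\ref{sec:master} recalls the definitions and derives a master equation. Section~\ref{sec:recursion} defines the recursion. Section~\ref{sec:curve} proves the theorem, using an estimate at infinity which is established in the Appendix. Section~\ref{sec:relation} compares our recursion with the known ones, and Section~\ref{sec:conclusion} lists open questions.

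\section{Construction of the master equation}\label{sec:master}

\subsection{Generating function for $b$-Hurwitz numbers}

Let $J_\lambda(\mathbf p)$ be the Jack polynomial of parameter $s^2$, written in the power sums, and let $j_\lambda$ be its squared norm \cite{Mac}. With $\mathbf q=(q_1,\dots,q_d,0,\dots)$, set
$$
\tau=\sum_\lambda\frac{J_\lambda(\mathbf p)\,J_\lambda(s\mathbf q/\hbar)}{j_\lambda}
\prod_{(i,j)\in\lambda}G\Big(\hbar s(j-1)-\frac\hbar s(i-1)\Big).
$$
By \cite{CD}, in the normalization of \cite{CDO2}, there is a topological expansion
$$
\ln\tau=\sum_{g\in\frac12\mathbb{Z}_{\geq0}}\sum_{n\geq1}\frac{\hbar^{2g-2+n}}{n!}
\sum_{\mu_1,\dots,\mu_n\geq1}h_g(\mu)\prod_{i=1}^n\frac{p_{\mu_i}}s .
$$
The $h_g(\mu)$ are polynomials in $\mathbf q$, whose coefficients are the weighted double $b$-Hurwitz numbers. For $b=0$, $G=e^y$ and $Q=z$, the series $\tau$ is that of \cite{BEMS}, up to a rescaling of $\mathbf p$. With $X_i=X(z_i)$ we define
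\begin{equation}\label{omega}
H_{g,n}=\sum_\mu h_g(\mu)\prod_iX_i^{\mu_i},\qquad
\omega_{g,n}=\dd_1\cdots\dd_nH_{g,n}+\delta_{g,0}\delta_{n,2}\frac{\dd X_1\dd X_2}{(X_1-X_2)^2}.
\end{equation}

\subsection{Jack polynomials}

We use the following facts from \cite{Op,KS}. The ring $\C[X_1,\dots,X_N]$ has a basis of non-symmetric Jack polynomials $F_\eta$, $\eta\in\mathbb{Z}_{\geq0}^N$, with these properties.
\begin{itemize}
\item If $\sigma_{1j}$ exchanges $X_1$ and $X_j$, then $F_\eta$ is an eigenvector of
$$
L_N=\hbar s\,X_1\partial_{X_1}+\frac\hbar s\sum_{j>1}\frac{X_j}{X_1-X_j}(1-\sigma_{1j}),
$$
with eigenvalue $\hbar s\eta_1-\frac\hbar s\#\{j:\eta_j>\eta_1\}$.
\item For a partition $\lambda$, the span $\mathcal H_\lambda$ of the $F_\eta$ with $\eta\in\mathfrak S_N\lambda$ is stable under $\mathfrak S_N$ and contains $J_\lambda$.
\item $F_{(\eta_2,\dots,\eta_N,\eta_1+1)}=X_NF_\eta(X_N,X_1,\dots,X_{N-1})$.
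\end{itemize}
Let $\mathcal G$ act on $\mathcal H_\lambda$ by the product over boxes which appears in $\tau$. It commutes with $L_N$ and $\mathfrak S_N$. If $F_\eta\in\mathcal H_\lambda$, then $X_1F_\eta\in\mathcal H_{\lambda\cup\square}$, where the new box lies in column $\eta_1+1$ and row $1+\#\{j:\eta_j>\eta_1\}$. Comparing with the eigenvalue of $L_N$, we get
\begin{equation}\label{pieri}
\mathcal G\,X_1=X_1\,G(L_N)\,\mathcal G .
\end{equation}
Let $\tau_N$ be the value of $\tau$ at $p_k=\sum_{i\leq N}X_i^k$. The Cauchy identity \cite{Mac} gives
\begin{equation}\label{cauchy}
\tau_N=\mathcal G\,\tau^0_N,\qquad \tau_N^0=\exp\sum_k\frac{q_kp_k}{\hbar sk},\qquad
(\tau_N^0)^{-1}L_N\,\tau^0_N=Q(X_1)+L_N .
\end{equation}

\subsection{Fields}

A \emph{field} is a family of coefficients $f_{l,n}(z;z_1,\dots,z_n)$, $l,n\geq0$, symmetric in $z_1,\dots,z_n$. For now these are formal series at the origin, where both $z$ and $X$ are coordinates. We write it with a formal measure $\rho$ as
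$$
f(z)=\sum_{l,n}\frac{\hbar^l}{n!}\int f_{l,n}(z;z_1,\dots,z_n)\,\dd\rho(z_1)\cdots\dd\rho(z_n),
$$
which defines the product of fields. The \emph{degree} of $f_{l,n}$ is $l+n$, and $f^{(m)}$ is the part of degree $m$. A \emph{scalar} is a field which does not depend on $z$. Put $D=\partial_x=X\partial_X$ and
\begin{gather*}
(\delta f)_{l,n}(z;I)=D_wf_{l,n+1}(z;w,I)\big|_{w=z},\qquad \Tr f=\int f(w)\,\dd\rho(w),\\
Lf=\hbar\kappa\,Df+\hbar^2\delta f+\int\theta(z,w)\big(f(z)-f(w)\big)\dd\rho(w),
\end{gather*}
where $\theta(z,w)=X(w)/(X(z)-X(w))$. Thus $(\Tr f)_{l,n}=\sum_jf_{l,n-1}(z_j;I\setminus z_j)$. Both $L$ and $\Tr$ raise the degree by one, and the definition gives
\begin{equation}\label{conj}
XLX^{-1}=L-\hbar\kappa-\Tr .
\end{equation}
The operator $L$ is the Lax operator of \cite{NS}, or Dunkl operator at infinity of \cite{SV}.

Let $\mathrm{ev}_Nf$ be the value of $f$ at $z=z_1$ and $\rho=\frac\hbar s\sum_{i\leq N}\delta_{z_i}$. These values determine $f$. Indeed, let $n$ be maximal with $f_{m-n,n}\neq0$. The alternating sum over $J\subseteq I$ of the evaluations of $f^{(m)}$ at $(z,J)$ is then $\pm\hbar^ms^{-n}f_{m-n,n}(z;I)$.

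Under $\mathrm{ev}_N$, the operator $\Tr$ becomes $\frac\hbar s\sum_{i}\sigma_{1i}$, and $L$ becomes $L_N$. For the latter, note that the first term of $L_N$ corresponds to $\hbar sD+\hbar^2\delta$. The second corresponds to the integral in $L$ minus its diagonal term $\frac\hbar sD$.

\subsection{The master equation}

We collect the Hurwitz numbers in the field $Y$ with coefficients $Y_{2g,n}=D_zH_{g,n+1}(z,I)$, and we set
$$
\cL=Y+L,\qquad Z=X\,G(\cL).
$$
The series $G(\cL)$ makes sense because $Y^{(0)}$ vanishes at the origin. We have $\mathrm{ev}_NY=\hbar sX_1\partial_{X_1}\ln\tau_N$, so $\cL$ becomes $\tau_N^{-1}L_N\tau_N$ under $\mathrm{ev}_N$.

Let $L^0$ be defined like $L$, with the function $z$ in place of $X$, and let $\cL^0=Q(z)+L^0$. This is the operator $\cL$ of the weight $G=1$. On fields which are polynomial in $z,z_1,z_2,\dots$, define a $\C[\hbar]$-linear map by
\begin{equation}\label{Tpoly}
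T\big(z^{k_0}\Tr z^{k_1}\cdots\Tr z^{k_n}1\big)=Z^{k_0}\Tr Z^{k_1}\cdots\Tr Z^{k_n}1 .
\end{equation}
In such products, each operator acts on everything to its right. By \eqref{pieri} and \eqref{cauchy},
$$
\mathrm{ev}_N(Tf)=\tau_N^{-1}\,\mathcal G\big(\tau_N^0\cdot(\mathrm{ev}_Nf)|_{z_i\mapsto X_i}\big).
$$
Hence $T$ is well defined, and
\begin{equation}\label{inter}
T1=1,\qquad Tz=ZT,\qquad T\Tr=\Tr T,\qquad T\cL^0=\cL T .
\end{equation}
Applying the last relation to $1$, we obtain the master equation
\begin{equation}\label{master}
\boxed{\,Y=Q\big(X\,G(Y+L)\big)\,1.\,}
\end{equation}
Equations of this type appear in \cite{CD,BN,CDO1,BBD}. In particular, for $Q=z$ and rational $G$, constraints of this kind are derived in \cite{CDO1}. We shall need all of \eqref{inter}.

\section{Generalities on the refined recursion}\label{sec:recursion}

\subsection{Local covers}\label{sec:covers}

Let $\overline S=S\cup\{\infty\}$ if $X$ has a finite nonzero limit at $\infty$, and $\overline S=S$ otherwise. The first case occurs exactly when $u=0$, $d=1$ and $G$ has a simple pole at $\infty$.

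Consider either one point $p\in\overline S$, or two distinct points $p,\bar p\in\C^*\setminus S$ with $X(p)=X(\bar p)$. A \emph{local cover} is a union $V$ of small discs around the chosen points, which $X$ maps properly onto a disc $U\subset\CP$. We shrink it whenever necessary. Let $r$ be its degree. Since $z=XG(y)$, the function $y$ separates the points of a generic fibre.

We attach to $V$ a coordinate $t$ on $U$ vanishing at $X(p)$, functions $\varphi_1,\dots,\varphi_r$ of $t$, and shifted correlators $\widehat W_{g,n}$. We take $\varphi_k=1$ and $\widehat W_{g,n}=W_{g,n}$, except where the following list says otherwise.
\begin{itemize}
\item[(a)] If $p\neq\infty$ and $X(p)\in\C^*$, then $t=X-X(p)$.
\item[(b)] If $X(p)=0$ or $\infty$, then $t=X$ or $1/X$ respectively. Let $a$ be the order of the pole or zero of $G$ at $y(p)$, and $e$ the order of $y-y(p)$ at $p$, so that $r=ae$. We put $\varphi_k=1/t$ when $a$ divides $k-1$, and $\widehat W_{0,1}=y-y(p)$. If $X(p)=\infty$ we also put $\widehat W_{\frac12,1}=W_{\frac12,1}-\kappa$.
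\item[(c)] If $p=\infty$, then $t=1/X-1/X(\infty)$ and $\varphi_1=t$.
\end{itemize}
We write $\hat y=\widehat W_{0,1}$, and for $0\leq k\leq r$ and $z\in V$,
$$
\beta_k=\prod_{j=k+1}^r(-\varphi_j\hat y),\qquad
\Pi(z)=\varphi_1\cdots\varphi_r\prod_{\substack{w\in V\setminus\{z\}\\X(w)=X(z)}}\big(y(w)-y(z)\big).
$$
By Lagrange interpolation, $\beta_1,\dots,\beta_r$ is a basis of the meromorphic functions on $V\times\C^n$ over those on $U\times\C^n$.

\subsection{Conjugate correlators}\label{sec:conjugate}

At $b=0$, the recursion for higher ramification \cite{BE} uses elementary symmetric combinations of the correlators on the other sheets. We replace these by meromorphic functions $E^k_{g,n+1}(z;I)$ on $V\times\C^n$, for $0\leq k\leq r$. Their definition is modelled on the quantum Miura transformation. We put $E^0_{g,n+1}=\delta_{g,0}\delta_{n,0}$ and $E^r_{g,n+1}=0$, and we require that for $1\leq k\leq r$ the expression
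\begin{equation}\label{tower}
\begin{split}
P^k_{g,n+1}&=E^k_{g,n+1}(z;I)+\varphi_kE^{k-1}_{g-1,n+2}(z;z,I)+\kappa\,\partial_x\big(\varphi_kE^{k-1}_{g-\frac12,n+1}(z;I)\big)\\
&\qquad+\varphi_k\sum_{h,\,J\subseteq I}\widehat W_{h,|J|+1}(z,J)\,E^{k-1}_{g-h,n-|J|+1}(z;I\setminus J)
\end{split}
\end{equation}
depends on $z$ only through $X(z)$.

These conditions are solved by induction on $2g+n$. For $(g,n)=(0,0)$, multiplying by $\beta_k$ and summing gives $\beta_0+\sum_k\beta_kP^k_{0,1}=0$. This determines the $P^k_{0,1}$, and then the $E^k_{0,1}$. Define polynomials in $v$ by
$$
\Phi_0=1,\qquad \Phi_k(v)=P^k_{0,1}-\varphi_k\,v\,\Phi_{k-1}(v).
$$
Then $\Phi_k(\hat y)=E^k_{0,1}$, and $\Phi_r(v)=\varphi_1\cdots\varphi_r\prod_w(\hat y(w)-v)$, where $w$ runs over the fibre. Differentiating at $v=\hat y(z)$ gives $\sum_k\beta_k\varphi_kE^{k-1}_{0,1}=\Pi$.

For $(g,n)\neq(0,0)$, multiply \eqref{tower} by $\beta_k$ and sum again. The terms $E^k_{g,n+1}$ telescope, and we find
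\begin{equation}\label{solve}
\sum_{k=1}^r\beta_k\,P^k_{g,n+1}=\Pi(z)\,\widehat W_{g,n+1}(z,I)+\Rec_{g,n+1}(z;I),
\end{equation}
where
\begin{align*}
\Rec_{g,n+1}(z;I)=\sum_{k=1}^r\beta_k\Big[&\varphi_kE^{k-1}_{g-1,n+2}(z;z,I)+\kappa\,\partial_x\big(\varphi_kE^{k-1}_{g-\frac12,n+1}(z;I)\big)\\
&+\varphi_k\sideset{}{'}\sum_{h,\,J\subseteq I}\widehat W_{h,|J|+1}(z,J)\,E^{k-1}_{g-h,n-|J|+1}(z;I\setminus J)\Big].
\end{align*}
The function $\Rec_{g,n+1}$ involves only smaller values of $2g+n$. Once $W_{g,n+1}$ is known, \eqref{solve} determines the $P^k_{g,n+1}$, and \eqref{tower} determines the $E^k_{g,n+1}$. The induction can be continued as long as the $E^k$ have no pole along $z=z_j$. This is proved in Proposition~\ref{prop:loop}.

In case (a) with $r=2$, let $z\mapsto\bar z$ be the involution of $V$ and put $E=E^1$. Then $P^1=E+W$, and \eqref{solve} reads $P^2-yP^1=(y(\bar z)-y(z))W+\Rec$. Subtracting the same equation at $\bar z$, we get
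\begin{equation}\label{two}
E(z;I)=W(\bar z,I)-\Delta(z;I),\qquad
\Delta(z;I)=\frac{\Rec(z;I)-\Rec(\bar z;I)}{y(z)-y(\bar z)},
\end{equation}
with indices $(g,n+1)$ throughout. These are the formulas of the Summary.

\subsection{Refined topological recursion}

For $2g+n\geq2$ and generic $I$, the recursion is
\begin{equation}\label{RTR}
\boxed{\begin{aligned}
W_{g,n+1}(z_0,I)\,x'(z_0)={}&-\sum_{p\in\overline S}\Res_{z\to p}\frac{\Rec_{g,n+1}(z;I)\,\dd x(z)}{(z_0-z)\,\Pi(z)}\\
&+\sum_{j=1}^n\sum_{\substack{X(p)=X(z_j)\\p\neq z_j}}\Res_{z\to p}\frac{\Delta_{g,n+1}(z;I)\,\dd x(z)}{z_0-z}.
\end{aligned}}
\end{equation}
The first sum uses the local cover at $p$, and the second uses the local cover at the pair $p,z_j$. A point of $\overline S$ with $r=1$ contributes nothing, since $\Rec_{g,n+1}=0$ there. The second sum is infinite when $u\neq0$, and we shall see that it converges absolutely.

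\section{Spectral curve and loop equations of the $b$-Hurwitz model}\label{sec:curve}

\subsection{Analytic continuation}

Let $\Omega$ be the open set of tuples of points of $\C\setminus S$ in which distinct points have distinct images under $X$. Repeated points are allowed. Given an open set $V\subset\CP$, we call a function on $V^{n+1}$ \emph{admissible} if it is meromorphic, and holomorphic on $V^{n+1}\cap\Omega$. A field on $V$ is admissible, or holomorphic, if all its coefficients are. The operators $D$, $\delta$, $\Tr$ and $L$ preserve admissible fields.

We need a functional calculus. Let $A=A_0+A_+$, where $A_0$ is multiplication by a function of $z$, called the leading term. Suppose that $A_+$ raises the degree and is built from the above operators and multiplications by admissible fields. Expand $(v-A)^{-1}$ in powers of $A_+$. For admissible $f$, each coefficient of $(v-A)^{-1}f$ is a finite sum
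\begin{equation}\label{resolvent}
\sum_j\frac{v^jf_j(z_0,\dots,z_n)}{\prod_{i=0}^n(v-A_0(z_i))^M},\qquad z_0=z,
\end{equation}
with admissible $f_j$, because our operators preserve this form. For a meromorphic function $\phi$ we set
$$
\phi(A)f=\frac1{2\pi i}\oint\phi(v)(v-A)^{-1}f\,\dd v ,
$$
where the contour encloses the points $A_0(z_i)$ and no pole of $\phi$. Each coefficient is a sum of products of the $f_j$ with divided differences of $v^j\phi(v)$ at the points $A_0(z_i)$. So it is meromorphic, and it is holomorphic wherever the $f_j$ are and $\phi$ is holomorphic at all the $A_0(z_i)$.

The usual rules for products and compositions follow from the resolvent identity. The construction can be iterated, and it applies equally to $L^0$, which preserves holomorphic fields. All these operators are local: a coefficient of the result at $(z_0,\dots,z_n)$ depends only on finitely many derivatives of coefficients of $f$, at tuples formed from these points.

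In degree $0$, the master equation says $Y^{(0)}=Q(XG(Y^{(0)}))$, so that $Y^{(0)}=y(z)$ on the curve \eqref{curve}. In degree $m\geq1$, the field $Y^{(m)}$ enters the right side of \eqref{master} with the factor $Q'(z)XG'(y)=1-zx'$. Therefore
\begin{equation}\label{step}
zx'\,Y^{(m)}=\big[Q\big(XG(\cL_{<m})\big)1\big]^{(m)},\qquad \cL_{<m}=L+\sum_{k<m}Y^{(k)}.
\end{equation}
By induction, $Y$ is an admissible field on $\C$. If $u=0$ its coefficients are rational. They vanish at $z=0$, which cancels the pole of $\dd x$ there. This proves the continuation and the location of the poles stated in the theorem. Note that the leading terms of $\cL$ and $Z$ are $y$ and $z$.

\subsection{The unstable forms}

Put $\widetilde Y=Y+\int\theta(z,w)\,\dd\rho(w)$. To first order in $\rho$ and at $\hbar=0$, we have
$$
\cL f=yf+\int\big(\widetilde Y_{0,1}(z;w)f(z)-\theta(z,w) f(w)\big)\dd\rho(w).
$$
The functional calculus multiplies the first term in the integral by a derivative, and the second by a divided difference. So \eqref{master} gives
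$$
\widetilde Y_{0,1}-\theta=(1-zx')\,\widetilde Y_{0,1}-\theta\,X(z)\,\frac{G(y(z))-G(y(w))}{z-w}.
$$
Using $G(y)=z/X$, we find
\begin{equation}\label{Y01}
\widetilde Y_{0,1}(z;w)=\frac{w}{zx'(z)\,(z-w)},
\end{equation}
which gives the stated $\omega_{0,2}$. For all $(g,n)$ we now have $W_{g,n+1}=D_1\cdots D_n\widetilde Y_{2g,n}$.

To first order in $\hbar$ and at $\rho=0$, we have $XG(y+L)=z+\hbar\kappa X(G'D+\frac12G''\,Dy)$. Hence \eqref{step} gives
$$
zx'\,W_{\frac12,1}=\frac{\kappa X}{2x'}\,(G\circ Q)''=\frac{\kappa X}{2x'}\Big(\frac zX\Big)''
=\frac{\kappa z}2\Big(x'-\frac2z-\frac{x''}{x'}\Big).
$$
This completes the proof of \eqref{unstable}.

\subsection{Comparison with the trivial weight}

For a holomorphic field $f$ on an open set $V\subset\C$, we extend \eqref{Tpoly} by
$$
Tf=\sum_{l,n}\frac{\hbar^l}{n!}\oint f_{l,n}(v_0;v_1,\dots,v_n)\,
\frac1{v_0-Z}\Tr\frac1{v_1-Z}\cdots\Tr\frac1{v_n-Z}\,1\prod_{i=0}^n\frac{\dd v_i}{2\pi i}.
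$$
Each $v_i$ runs over small circles around the points at which $Tf$ is evaluated. By \eqref{resolvent}, a coefficient of $Tf$ is a finite sum of products of two factors. The first is an admissible function which does not depend on $f$. The second is an iterated divided difference of some $f_{l,n}$ times a monomial.

It follows that $Tf$ is admissible, and that $T$ is local and continuous for locally uniform convergence on $\Omega$. Also, $T$ maps scalars to scalars and does not lower the degree. If $u=0$ the first factors are rational, so all of this remains true when $\infty\in V$.

Polynomials are dense in the holomorphic functions on a power of a finite union of disjoint discs. By locality and continuity, \eqref{inter} therefore holds for all holomorphic fields. Now let $A$ be built from $Z$, $\cL$ and $\Tr$ by sums, products and functional calculus, and let $A^0$ be the same expression in $z$, $\cL^0$ and $\Tr$. Near a generic tuple, $T$ intertwines the resolvents, and hence their contour integrals. Thus
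$$
AT=TA^0 .
$$
We say that $A$ is \emph{regular} on $V$ if $A^0$ preserves the holomorphic fields on every open subset of $V$.

\begin{lemma}\label{lem:regular}
On a local cover $V$, multiplication by $t$ is regular. In cases \textup{(a)} and \textup{(b)}, $\cL$ and $Z^{\pm1}$ are regular. In case \textup{(c)}, $\phi(\cL)$ is regular for every $\phi$ holomorphic at $\infty$.
\end{lemma}

\begin{proof}
In cases (a) and (b) we have $V\subset\C^*$, so the claims on $\cL$ and $Z^{\pm1}$ are clear. If $X(p)\neq\infty$, then $1/G$ is holomorphic on $y(V)$, and $X=Z\,G(\cL)^{-1}$. If $X(p)=\infty$, then $G$ is holomorphic on $y(V)$, and $1/X=G(\cL)Z^{-1}$.

In case (c), writing $L^0$ in the coordinate $1/z$ shows that it preserves holomorphy at $\infty$. We have $(\cL^0)^{-1}=y^{-1}\sum_k(-L^0y^{-1})^k$ with $y=q_1z$. So $\cL^{-1}$ and $Z\cL^{-1}$ are regular, as is any holomorphic function of $\cL^{-1}$. Hence $X=Z\cL^{-1}\cdot\cL G(\cL)^{-1}$ is regular. Its leading term does not vanish, so $1/X$ is regular too.
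\end{proof}

Let $\mathcal M$ be the image under $T$ of the holomorphic fields on $V$. It contains $1$ and is stable under regular operators. Let $\mathcal O$ be the space of fields whose coefficients are finite sums of terms $f_1(I)f_2(t(z),I)$, with $f_1$ admissible and $f_2$ holomorphic on $U\times V^n$.

\begin{lemma}\label{lem:division}
Let $B_1,\dots,B_r$ be regular operators whose leading terms form a basis of the holomorphic functions on $V$ modulo $t$. Then $\mathcal M\subset\sum_kB_k\,\mathcal O$.
\end{lemma}

\begin{proof}
After shrinking $U$, the leading terms form a basis of the holomorphic functions on $V\times V^n$ over those on $U\times V^n$. For a holomorphic scalar $\psi(v)$ depending holomorphically on $v\in U$, put
$$
\psi(t^0)=\frac1{2\pi i}\oint(v-t^0)^{-1}\psi(v)\,\dd v .
$$
By Lemma~\ref{lem:regular} this is a holomorphic field. If $\psi$ has degree $m$, it equals $\psi(t(z))$ up to terms of higher degree. By induction on the degree, every holomorphic field can therefore be written as $f=\sum_kB_k^0\,\psi_k(t^0)$. Applying $T$ gives
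$$
Tf=\sum_kB_k\,\frac1{2\pi i}\oint\frac{T\psi_k(v)}{v-t}\,\dd v=\sum_kB_k\Big(T\psi_k(v)\big|_{v=t(z)}\Big).
$$
The fields in parentheses lie in $\mathcal O$, by the description of the coefficients of $T$.
\end{proof}

\subsection{Loop equations}

\begin{proposition}\label{prop:loop}
For every local cover, the functions $E^k_{g,n+1}$ exist and have no pole along $z=z_j$. For generic $I$, the functions $P^k_{g,n+1}$ are holomorphic at $t=0$.
\end{proposition}

\begin{proof}
In cases (a) and (c), put $\widehat\cL=\cL$. In case (b), put $\widehat\cL=\cL-y(p)$ if $X(p)=0$, and
$$
\widehat\cL=X(\cL-y(p))X^{-1}=\cL-y(p)-\hbar\kappa-\Tr
$$
if $X(p)=\infty$. For $0\leq k\leq r$, the operator
$$
B_k=(-\widehat\cL\varphi_r)(-\widehat\cL\varphi_{r-1})\cdots(-\widehat\cL\varphi_{k+1})
$$
has leading term $\beta_k$. We claim that there are $\cP^k\in\mathcal O$ such that
\begin{equation}\label{loop}
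B_01+\sum_{k=1}^rB_k\,\cP^k=0 .
\end{equation}

\emph{Case} (a). If $p\in S$, then $zx'$ vanishes at $p$, which forces $y'(p)\neq0$. For a pair of points, $y(p)\neq y(\bar p)$. In both situations $1,y,\dots,y^{r-1}$ is a basis modulo $t$. All $B_k$ are regular, so Lemma~\ref{lem:division} applies to $B_01\in\mathcal M$.

\emph{Case} (b). The operator $C=\widehat\cL^{\,a}t^{-1}$ equals
$$
(\cL-y(p))^aG(\cL)\,Z^{-1}\qquad\text{or}\qquad Z\,(\cL-y(p))^aG(\cL)^{-1},
$$
according as $X(p)=0$ or $\infty$. The function of $\cL$ which appears is holomorphic and nonzero at $y(p)$. So $C$ is regular, and its leading term $\gamma=\hat y^a/t$ is $z^{\pm1}$ times a nonvanishing holomorphic function of $y$. In particular
\begin{equation}\label{gamma}
\gamma(p)\neq0,\qquad\text{and}\qquad\gamma'(p)\neq0\ \text{ if }e\geq2 .
\end{equation}
If $r-k=aj+i$ with $0\leq i<a$, then $B_k=\pm C^j\widehat\cL^{\,i}$ is regular and $\beta_k=\pm\gamma^j\hat y^i$. For $i<a$ and $j<e$, the functions $(\gamma-\gamma(p))^j\hat y^i$ have orders $j+ei$ at $p$, and these orders run through $0,\dots,r-1$. Hence $\beta_1,\dots,\beta_r$ is a basis modulo $t$, and Lemma~\ref{lem:division} applies again.

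\emph{Case} (c). We can write $q_1G(y)=y/X(\infty)+\phi(y)$ with $\phi$ holomorphic at $\infty$. The master equation then says $tY=\phi(\cL)1$. By \eqref{conj},
$$
\cL\,t=tY-X^{-1}(\hbar\kappa+\Tr)1\in\mathcal M .
$$
Apply Lemma~\ref{lem:division} to this field with the operators $1,\cL^{-1},\dots,\cL^{1-r}$, and multiply by $\cL^{r-1}$. This gives \eqref{loop}, and the claim is proved.

Now define admissible fields on $V$ by $\cE^0=1$ and $\cE^k=\cP^k-\widehat\cL\varphi_k\cE^{k-1}$. Equation \eqref{loop} says that $\cE^r=0$. Let $\widehat Y$ be $\widetilde Y$ with the shifts of Paragraph~\ref{sec:covers}. Moving the terms of $\widehat\cL f$ which contain $f(w)$ to the right side, we get
\begin{equation}\label{fieldtower}
\cE^k+(\widehat Y+\hbar\kappa D+\hbar^2\delta)(\varphi_k\cE^{k-1})
=\cP^k+\int\hat\theta(z,w)\,(\varphi_k\cE^{k-1})(w)\,\dd\rho(w),
\end{equation}
where $\hat\theta=\theta+1$ if $X(p)=\infty$, and $\hat\theta=\theta$ otherwise. The right side depends on $z$ only through $X(z)$, and is holomorphic at $t=0$ for generic $I\in V^n$. Take the coefficient $(2g,n)$ of \eqref{fieldtower} and apply $D_1\cdots D_n$. We see that the admissible functions $D_1\cdots D_n\cE^k_{2g,n}$ solve \eqref{tower} on $V^{n+1}$.

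We finish by induction on $2g+n$. Paragraph~\ref{sec:conjugate} produces $E^k_{g,n+1}$ on $V\times\C^n$ and $P^k_{g,n+1}$ on $U\times\C^n$. By uniqueness, they agree with the above solution for $I\in V^n$. Every irreducible component of the hypersurfaces $\{z=z_j\}$ and $\{t=0\}$ meets the region $I\in V^n$. So the first is not a pole of $E^k_{g,n+1}$, and the second is not a pole of $P^k_{g,n+1}$.
\end{proof}

\subsection{The correlation forms}

We can now prove \eqref{RTR}. Fix $2g+n\geq2$ and a generic $I$, and let $\varpi=W_{g,n+1}(z,I)\,\dd x(z)$. Its poles in $\C$ lie in $S$ and at the points $p\neq z_j$ with $X(p)=X(z_j)$.

At a point of the second kind, \eqref{two} evaluated at $\bar z$ gives
$$
W_{g,n+1}(z,I)-\Delta_{g,n+1}(z;I)=E_{g,n+1}(\bar z;I).
$$
This is holomorphic at $z=p$ by Proposition~\ref{prop:loop}, since $\bar p=z_j$.

At $p\in\overline S$, equation \eqref{solve} gives
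\begin{equation}\label{polar}
\varpi+\Rec_{g,n+1}\frac{\dd x}\Pi=\sum_{k=1}^rP^k_{g,n+1}\,\beta_k\frac{\dd x}\Pi ,
\end{equation}
and the $P^k_{g,n+1}$ are holomorphic at $p$. We examine the right side in each case.
\begin{itemize}
\item[(a)] Both $\dd x$ and $\Pi$ vanish to order $r-1$, so it is holomorphic.
\item[(b)] Choose a coordinate $\zeta$ with $t=\zeta^r$, so that $\hat y=\zeta^e\gamma^{1/a}$. Let $\epsilon\neq1$ be an $r$-th root of unity. By \eqref{gamma}, $y(\epsilon\zeta)-y(\zeta)$ has order $e+1$ if $\epsilon^e=1$, and order $e$ otherwise. Thus $\Pi$ has order
$$
-er+(e-1)(e+1)+(r-e)e=-1 .
$$
Since $\dd x$ has a simple pole and the $\beta_k$ are holomorphic, the right side is holomorphic.
\item[(c)] Here $\beta_k=O(z^{r-1})$, $\Pi\asymp z^{-1}$ and $x'\asymp z^{-r-1}$. The right side is $O(\dd z/z)$, so it has no residue at $\infty$ after division by $z_0-z$.
\end{itemize}
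Consequently, the term indexed by $p$ in \eqref{RTR} is always $\Res_{z\to p}\varpi/(z_0-z)$. If $\infty\in\overline S$, then $\varpi$ is rational and \eqref{RTR} is the residue theorem. Otherwise we use the following estimate, proved in the Appendix.

\begin{proposition}\label{prop:infinity}
Assume $\infty\notin\overline S$. Let $K\subset\C^*$ be a union of small disjoint open discs around the points $X(z_j)$. Then $\varpi/\dd z=O(1/z)$ as $z\to\infty$ with $X(z)\notin K$.
\end{proposition}

If $u=0$, the form $\varpi$ is rational and we conclude as before. If $u\neq0$, the equation $X(p)=X(z_j)$ has $O(R^d)$ solutions with $|p|\leq R$. For large $p$, the component of $X^{-1}(K)$ around $p$ has perimeter $O(|p|^{1-d})$. Integrating over its boundary shows that the residue at $p$ is $O(|p|^{-1-d})$, so the series in \eqref{RTR} converges absolutely.

Finally, add to the disc $|z|<R$ all components of $X^{-1}(K)$ which meet it. The resulting domain has perimeter $O(R)$, so the integral of $\varpi/(z_0-z)$ over its boundary is $O(1/R)$. Letting $R\to\infty$ gives \eqref{RTR}. This proves the theorem. \qed

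\section{Relationship with the unrefined and the degree two recursions}\label{sec:relation}

Take $\kappa=0$ and a local cover of type (a) with $r=2$. If $E(z;I)=W(\bar z,I)$ for smaller values of $2g+n$, then $\Rec_{g,n+1}$ is invariant under $z\mapsto\bar z$. So $\Delta_{g,n+1}=0$, and by \eqref{two} the same equality holds for $(g,n+1)$. The second sum in \eqref{RTR} therefore disappears.

At a simple ramification point over $\C^*$, the form $\Rec\,\dd x/\Pi$ is then odd. We may thus replace $\dd z_0/(z_0-z)$ by its odd part $\frac12\int_{\bar z}^z\omega_{0,2}(z_0,\cdot)$. This gives the residue formula of \cite{EO}, with the convention $\omega_{0,1}=y\,\dd x$. On the Lambert curve we recover the Bouchard--Mari\~no recursion proved in \cite{BEMS,EMS}.

For $\kappa\neq0$ the second sum cannot be omitted. Formula \eqref{two} gives
$$
E_{0,2}(z;z_1)=W_{0,2}(\bar z,z_1),\qquad
E_{\frac12,1}(z)=W_{\frac12,1}(\bar z)+\kappa\,\partial_x\ln\big(y(z)-y(\bar z)\big),
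$$
and then
$$
\Delta_{\frac12,2}(z;z_1)=\kappa\,\partial_x\left(\frac{W_{0,2}(\bar z,z_1)-W_{0,2}(z,z_1)}{y(z)-y(\bar z)}\right).
$$
So $\omega_{\frac12,2}$ has a triple pole at every other point of the fibre through $z_1$. For curves of degree two these are the anti-diagonal poles of \cite{KO,CDO2}. For the weights treated in \cite{CDO2}, their recursion and ours compute the same Hurwitz numbers, and hence the same stable forms up to normalization. On the Lambert curve there are infinitely many such poles. The forms of simple $b$-Hurwitz numbers are therefore not all rational in $z$, in contrast with the case $b=0$.

\section{Conclusion}\label{sec:conclusion}

Weighted double $b$-Hurwitz numbers live on the same spectral curve as their undeformed counterparts, and obey the recursion \eqref{RTR} whatever the degree and the ramification of that curve. This covers the $b$-deformations of simple, orbifold and double Hurwitz numbers, of their monotone versions, and of constellations.

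Formula \eqref{RTR} can be written down for more general curves. Our proof that it is well defined and produces symmetric forms uses the Hurwitz model, and we do not prove this for other curves. We have not treated the free energies, nor the internal faces allowed in \cite{CDO2}. The completed cycles and non-polynomial $Q$ which are covered at $b=0$ by \cite{BDKS1} also remain open for general $b$.

\section{Appendix: proof of the estimate at infinity}

We prove Proposition~\ref{prop:infinity} degree by degree from \eqref{step}. Since $\delta$ inserts points close to $z$, we must let any subset of the variables go to infinity together.

\subsection{Setting}

Let $c\to\infty$ with $X(c)\notin K$, and put $\Lambda=|y(c)|\asymp|c|^d$. Set $\ell=\Lambda/2$ if $u=0$, and $\ell=1$ if $u\neq0$. If $u=0$, then $zx'$ has a nonzero limit, because $\infty\notin\overline S$. If $u\neq0$, then $zx'\sim-udy$. In both cases $|zx'|\asymp\Lambda/\ell$ near $c$.

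Let $V_0$ be a union of small discs around the $z_j$, whose closure is mapped injectively into $K$ by $X$. Let $V_c$ be the disc $|\xi|<\varepsilon$ in the coordinate $\xi=x-x(c)$. For small fixed $\varepsilon$, the kernel $\theta$ is bounded when one argument lies in $V_0$ and the other in $V_c$. Moreover $|y-y(c)|\leq\ell/2$ on $V_c$.

Let $\Gamma_c$ be the circle $|v-y(c)|=\ell$. Let $\Gamma_0$ be a fixed contour around $y(V_0)$ enclosing no pole of $G$. We have
\begin{equation}\label{GX}
G(v)X(z)=O(1)\ \text{ on }\Gamma_0\times V_0,\qquad G(v)X(z)=O(|c|)\ \text{ on }\Gamma_c\times V_c .
\end{equation}

We work with holomorphic fields on $V_0\sqcup V_c$. A field is $O(M)$ if each coefficient is $O(M)$ as $c\to\infty$, locally uniformly in the coordinates $z$ on $V_0$ and $\xi$ on $V_c$. An operator is $O(M)$ if it maps $O(1)$ fields to $O(M)$ fields. By Cauchy's inequalities, $L$ and $\Tr$ are $O(1)$. We write $\pi_0$ and $\pi_c$ for multiplication by the indicator functions of $z\in V_0$ and $z\in V_c$.

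\subsection{Boundedness}\label{sec:bounded}

We show that $Y^{(m)}=O(1)$ for $m\geq1$. By induction, $\cN=\cL_{<m}-y$ is $O(1)$. By \eqref{conj}, so is $X\cN X^{-1}$. Put $R_0=\pi_0/(v-y)$ and $R_c=\pi_c/(v-y)$. Then $XG(\cL_{<m})-z$ is the sum of the integrals
$$
\frac1{2\pi i}\oint_\Gamma G(v)\,X\,R_{i_0}\cN R_{i_1}\cdots\cN R_{i_j}\,\dd v,\qquad
j\geq1,\quad i_k\in\{0,c\},\quad\Gamma\in\{\Gamma_0,\Gamma_c\}.
$$
The integral over $\Gamma_i$ vanishes unless $R_i$ occurs. If it occurs, we move $X$ next to it by conjugating the factors $\cN$ on its left, and we use \eqref{GX}. On $\Gamma_0$ we have $R_0=O(1)$ and $R_c=O(1/\Lambda)$. On $\Gamma_c$, which has length $2\pi\ell$, we have $R_c=O(1/\ell)$ and $R_0=O(1/\Lambda)$. So every term containing both $R_0$ and $R_c$ is $O(|c|/\Lambda)$, and
$$
XG(\cL_{<m})=Z_0+Z_c+O(|c|/\Lambda).
$$
Here $Z_i=\pi_iZ_i\pi_i$ consists of $\pi_iz$ and the terms containing only $R_i$. We have $Z_0=O(1)$ and $Z_c=\pi_cz+O(|c|/\ell)$. Since $Z_0Z_c=Z_cZ_0=0$ and $|c|^d\asymp\Lambda$, it follows that
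\begin{equation}\label{blocks}
Q\big(XG(\cL_{<m})\big)1=Q(Z_c)\pi_c1+O(1),\qquad Q(Z_c)\pi_c1=\pi_cy+O(\Lambda/\ell).
\end{equation}
The right side of \eqref{step} is thus $O(1)$ for $z\in V_0$, and $O(\Lambda/\ell)$ for $z\in V_c$. Dividing by $zx'$ gives $Y^{(m)}=O(1)$.

If $u=0$, then $x'=O(1/z)$ and the proposition follows. From now on $u\neq0$ and $\ell=1$. As $x'(c)=O(\Lambda/|c|)$, we must show that $W_{g,n+1}(c,I)=O(1/\Lambda)$.

\subsection{The case $n\geq1$}

We show that the coefficients of $\widetilde Y^{(m)}$ are $O(1/\Lambda)$ when $z\in V_c$ and at least one other variable lies in $V_0$. For $m=1$ this follows from \eqref{Y01}.

Let $m\geq2$. Let $\mathcal C$ be the space of fields whose coefficients vanish as soon as one variable lies in $V_0$. The operator $\pi_c\cN\pi_c$ is the sum of an $O(1)$ operator which preserves $\mathcal C$, and of multiplication by the coefficients of $\widetilde Y^{(k)}$, $k<m$, of the kind just described. These coefficients are $O(1/\Lambda)$ by induction.

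Hence $Z_c$ is an $O(|c|)$ operator preserving $\mathcal C$, up to an error $O(|c|/\Lambda)$. By \eqref{blocks}, the right side of \eqref{step} lies in $\mathcal C$ up to $O(1)$. Dividing by $zx'$ proves the claim. Applying $D_1\cdots D_n$ gives the required bound for $n\geq1$.

\subsection{The case $n=0$}

Take $V_0=\emptyset$ and put $F=Y-y(c)$. By Paragraph~\ref{sec:bounded}, $F=O(1)$ and $Z/c=O(1)$. Write
$$
Q(cv)-Q(c)=y(c)\,\widetilde Q(v)\,(v-1).
$$
The polynomial $\widetilde Q$ has bounded coefficients and $\widetilde Q(1)\to d$. The leading term of $Z/c$ tends to $1$, so $\widetilde Q(Z/c)$ has an $O(1)$ inverse. The master equation says $(Q(Z)-Q(c))1=F$, and therefore $(Z/c)1=1+O(1/\Lambda)$. Since $G_0(\cL)/G_0(y(c))=1+O(1/\Lambda)$, this reads
\begin{equation}\label{limit}
e^\xi\,e^{u(F+L)}\,1=1+O(1/\Lambda).
\end{equation}

This equation has a reflection symmetry. Inverting the operator and using \eqref{conj}, we get
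$$
e^{-\xi}\,e^{-u(F+L-\hbar\kappa-\Tr)}\,1=1+O(1/\Lambda).
$$
Let $\iota$ change $\xi$ to $-\xi$ in all variables, and let $\rho_0$ be the scalar $\Tr1$. The reflection $\iota$ commutes with $\Tr$, changes the signs of $D$ and $\delta$, and changes $\theta$ to $-1-\theta$. Hence $\iota L\iota=-L-\rho_0+\Tr$. Applying $\iota$ to the last equation shows that \eqref{limit} also holds for
$$
F^*=\hbar\kappa+\rho_0-\iota F .
$$

In degree $0$, both $F$ and $F^*$ equal $-\xi/u+O(1/\Lambda)$. In degree $m\geq1$, the left side of \eqref{limit} is $ue^{\xi+uF^{(0)}}F^{(m)}$ plus an expression in the parts of lower degree. By the resolvent identity, this expression changes by $O(1/\Lambda)$ when those parts do. By induction, $F-F^*=O(1/\Lambda)$.

Finally, take the coefficient of $\hbar^{2g}$ at $\rho=0$ and $\xi=0$. For $g\geq1$ it gives $2W_{g,1}(c)=O(1/\Lambda)$. This completes the proof of Proposition~\ref{prop:infinity}. \qed

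\end{document}
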